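\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Notation}[Theorem]{Notation}

\numberwithin{equation}{section}

\def\fkm{{\mathfrak m}}
\def\HH{{\mathbb H}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\calL{{\mathcal L}}
\def\calP{{\mathcal P}}
\def\calQ{{\mathcal Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\bar}{\overline}

\title{Lattice homology and simple complete ideals in a two-dimensional regular local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complete ideal, simple ideal, lattice homology, graded root, regular local ring}
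\subjclass[2020]{Primary 13B22; Secondary 13H05, 32S05}

\begin{document}

\begin{abstract}
In this paper, we answer the question of N\'emethi and Schefler whether lattice homology sees the simpleness of a complete ideal in a two-dimensional regular local ring. The answer is negative. In every order at least two, we exhibit infinitely many simple complete ideals, each of which has the same lattice homology and the same graded root as a non-simple one. We also prove that the lattice homologies of the third and fourth powers of a complete ideal always decide, by an explicit criterion, whether it is simple. Both results are derived from a description of lattice homology in terms of colon ideals.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Zariski \cite[Appendix 5]{ZS}, the complete (integrally closed) ideals of finite colength in a two-dimensional regular local ring form a free commutative monoid under multiplication. Its generators are the simple complete ideals, namely the proper ones which admit no factorization into two proper ideals.

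Lattice cohomology has a quite different origin. It was introduced by N\'emethi \cite{Ne} for links of normal surface singularities, and a version for curve singularities was given by \'Agoston and N\'emethi \cite{AN}. For plane curves it is a strong invariant. It determines the multiplicity (\cite{KNS}), and the graded root of an irreducible plane curve determines its embedded topological type among irreducible ones (\cite{KS}). Recently, N\'emethi and Schefler \cite{NS} extended the construction to integrally closed submodules of finite codimension. In particular, to a complete ideal $I$ of finite colength they attach an increasing sequence of cubical complexes $S_n(I)$, $n \in \ZZ$, and the lattice homology
$$\HH_*(I)=\bigoplus_{q \geq 0} \HH_q(I), \qquad \HH_q(I)=\bigoplus_{n \in \ZZ} H_q(S_n(I), \ZZ).$$
This is a bigraded $\ZZ[U]$-module, where $U$ acts through the inclusions $S_n(I) \subset S_{n+1}(I)$. In comparing their theory with that of Zariski, they raised the following question (see \cite[15.2.9]{NS}).

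\begin{Question}[N\'emethi--Schefler]\label{question}
{\rm
For complete ideals of finite colength in a two-dimensional regular local algebra, does lattice homology see simpleness?
}
\end{Question}

Our aim is to answer this question. We will see that simpleness is invisible in the lattice homology of the ideal itself, and even in the homotopy types of the spaces $S_n(I)$, but that two fixed powers of the ideal reveal it. Put
$$\nu(I)=\rank_{\ZZ} \bigl( \HH_0(I)/U\HH_0(I) \bigr),$$
which is the number of leaves of the graded root of $I$. Our main result reads as follows:

\begin{Theorem}[Theorems \ref{4.3} and \ref{5.2}]\label{main}
Let $R=k[[x,y]]$ with $k$ algebraically closed, and let $\fkm=\langle x, y \rangle$.
\begin{enumerate}
\item For any integers $p, c \geq 2$, the simple complete ideal
$$\bar{\langle x^p, y^{cp-1} \rangle}$$
and the non-simple complete ideal
$$\langle x, y^{c-1} \rangle \, \bar{\langle x^{p-1}, y^{c(p-1)+1} \rangle}$$
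have isomorphic lattice homologies and isomorphic graded roots.
\item An $\fkm$-primary complete ideal $I$ is simple if and only if
$$\nu(I^3)=\ell_R(R/I^2)+1 \quad \text{and} \quad \HH_q(I^4)=0 \ \text{for all} \ q \geq 1.$$
\end{enumerate}
\end{Theorem}

The ideals in (1) have order $p$, so Question \ref{question} has a negative answer in every order in which non-simple ideals exist. The criterion (2) applies to all complete ideals, monomial or not. It fails if either condition is dropped, or if $I^4$ is replaced by $I^3$ (Examples \ref{6.3} and \ref{6.4}). From it we obtain the following.

\begin{Corollary}[Corollary \ref{6.1}]
The $\ZZ[U]$-modules $\HH_*(I^3)$ and $\HH_*(I^4)$ determine whether $I$ is simple.
\end{Corollary}

The paper is arranged as follows. In section 2, we collect what we need about complete ideals and posets, and recall the definition of $S_n(I)$. In section 3, we describe $S_n(I)$ by means of the finite set $\calL(I)$ of colon ideals $I:A$. In section 4, we prove Theorem \ref{main}(1). The two ideals there arise from $\langle x, y^c \rangle^p$ by adjoining one monomial, and the point is that each of the two monomials has exactly one divisor in every weighted degree up to its own. In section 5, we bound the size of $\calL(I^3)$ and show that in the extremal case the values of its members are periodic. This gives Theorem \ref{main}(2). Section 6 contains consequences and examples.

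Throughout this paper, $k$ is an algebraically closed field, $R=k[[x,y]]$ and $\fkm=\langle x,y \rangle$. Completion preserves colengths, products, colons and integral closures of $\fkm$-primary ideals, so the results hold in any two-dimensional regular local $k$-algebra with residue field $k$. We write $\ell_R$ for the length, $\bar A$ for the integral closure of an ideal $A$, and $\ord$ for the $\fkm$-adic order. By a valuation we mean a divisorial valuation centered at $\fkm$ with value group $\ZZ$.

\begin{Notation}
Let $v=(v_1, \dots , v_r)$ be a tuple of valuations. We order $\RR^r$ componentwise.
\begin{itemize}
\item For a non-zero ideal $A$, its value vector is
$$v(A)=(v_1(A), \dots , v_r(A)), \qquad v_i(A)=\min \{ v_i(f) \mid f \in A \}.$$
\item For $a \in \RR^r$, we put
$$F(a)=\{ f \in R \mid v_i(f) \geq a_i \ \text{for all} \ i \} \quad \text{and} \quad h(a)=\ell_R(R/F(a)).$$
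\item We say that $v$ defines an ideal $I$ if $I=F(v(I))$.
\end{itemize}
\end{Notation}

\section{Preliminaries}

We start with the facts from Zariski's theory which will be used. They can be found in \cite[Appendix 5]{ZS}, \cite{Li} and \cite[Chapter 14]{HS}.

\begin{Theorem}\label{2.1}
Products of complete ideals in $R$ are complete. Every $\fkm$-primary complete ideal has a unique factorization $I=P_1^{\mu_1} \cdots P_r^{\mu_r}$ with distinct simple complete ideals $P_i$ and $\mu_i \geq 1$. Each $P_i$ has a single Rees valuation $v_i$, and the following hold.
\begin{enumerate}
\item The tuple $v=(v_1, \dots , v_r)$ defines every product of powers of $P_1, \dots , P_r$.
\item Put $\delta(A)=\sum_{i=1}^r \mu_i v_i(A)$. For any $\fkm$-primary complete ideal $A$,
$$\ell_R(R/AI)=\ell_R(R/A)+\ell_R(R/I)+\delta(A).$$
\end{enumerate}
\end{Theorem}

The assertion (2) is a consequence of the Hoskin--Deligne formula $\ell_R(R/A)=\sum_T \binom{m_T(A)+1}{2}$ and the equality $v_i(A)=\sum_T m_T(P_i)m_T(A)$. Here $T$ runs over the infinitely near points, and $(m_T(A))_T$ is the point basis of $A$. Writing $e=\delta(I)$, which is the multiplicity of $I$, we get from (2) that
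\begin{equation}\label{hilb}
\ell_R(R/I^n)=n \, \ell_R(R/I)+\binom{n}{2}e \qquad \text{for all} \ n \geq 1.
\end{equation}

\begin{Proposition}\label{2.2}
Let $P$ be an $\fkm$-primary simple complete ideal with Rees valuation $v$. Put $d=v(P)$ and $\Gamma=v(R \setminus \{0\})$. Then $\Gamma$ contains all integers $\geq d$, and exactly $\ell_R(R/P)$ elements of $\Gamma$ are less than $d$.
\end{Proposition}

\begin{proof}
Let $m_1, \dots , m_s$ be the point basis of $P$, so that $d=\sum m_j^2$. A general element of $P$ defines a plane branch with multiplicity sequence $m_1, \dots , m_s, 1, 1, \dots$, and $\Gamma$ is the semigroup of this branch (see \cite{Sp} and \cite{Noh}). That semigroup has conductor $\sum m_j(m_j-1)<d$, and it has $\sum \binom{m_j}{2}$ gaps (see \cite{CA}). So the number of its elements below $d$ is
$$\sum m_j^2-\sum \binom{m_j}{2}=\sum \binom{m_j+1}{2}=\ell_R(R/P). \qedhere$$
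\end{proof}

Next we recall the construction of \cite{NS} in the case of an ideal.

\begin{Definition}\label{2.3}
Let $I$ be an $\fkm$-primary complete ideal, let $v=(v_1, \dots , v_r)$ define $I$, and put $d=v(I)$. Subdivide the box $[0,d] \subset \RR^r$ into cubes of side $\frac{1}{2}$. A vertex $a \in \frac{1}{2}\ZZ^r \cap [0,d]$ has the weight
$$w(a)=h(a)+h(d-a)-h(d),$$
and the weight of a cube of any dimension is the largest weight of its vertices. We denote by $S_n(I)$ the union of the cubes of weight at most $n$.
\end{Definition}

The use of half-integers amounts to doubling $v$ and $d$. It ensures that $h(a)$ and $h(d-a)$ never both change along one edge. The graded root of $I$ is the tree whose vertices of level $n$ are the connected components of $S_n(I)$, with edges given by inclusion. We index homology by the level $n$; the normalization of this grading plays no role below.

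We call two filtered spaces equivalent if they are connected by a sequence of filtered maps, in either direction, each of which is a homotopy equivalence at every level. Equivalent filtered spaces have isomorphic bigraded $\ZZ[U]$-modules and isomorphic graded roots.

A finite poset will be regarded as a space by means of its order complex. We need two standard tools.

\begin{Lemma}$($\cite[1.3 and Proposition 1.6]{Qu}$)$\label{2.4}
Let $\varphi, \psi : X \to Y$ be order-preserving maps of posets.
\begin{enumerate}
\item If $\varphi(\xi) \leq \psi(\xi)$ for all $\xi \in X$, then $\varphi$ and $\psi$ are homotopic.
\item If $\{ \xi \in X \mid \varphi(\xi) \leq \eta \}$ is contractible for all $\eta \in Y$, then $\varphi$ is a homotopy equivalence.
\end{enumerate}
\end{Lemma}

\section{Colon ideals associated to a complete ideal}

In this section, $I$ is an $\fkm$-primary complete ideal, $v=(v_1, \dots , v_r)$ defines $I$, and $d=v(I)$.

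\begin{Definition}\label{3.1}
Let
$$\calL(I)=\{ I:A \mid A \ \text{is a non-zero ideal of} \ R \}.$$
Let $\calP(I)$ be the set of pairs $(A,B) \in \calL(I)^2$ with $AB \subset I$, where $(A,B) \leq (A',B')$ means $A \supset A'$ and $B \supset B'$. We put
$$w(A,B)=\ell_R(R/A)+\ell_R(R/B)-\ell_R(R/I)$$
and $\calP_n(I)=\{ (A,B) \in \calP(I) \mid w(A,B) \leq n \}$.
\end{Definition}

For a non-zero ideal $A$, we have
\begin{equation}\label{colon}
I:A=F(d-v(A)).
\end{equation}
Hence every $C \in \calL(I)$ satisfies $C=F(v(C))$ and $0 \leq v(C) \leq d$. In particular, $\calL(I)$ is finite. We also note the following.
\begin{itemize}
\item The map $C \mapsto I:C$ is an inclusion-reversing involution of $\calL(I)$.
\item Sending $(A,B)$ to $\{ C \in \calL(I) \mid A \subset C \subset I:B \}$ identifies $\calP(I)$ with the set of non-empty intervals of $\calL(I)$, ordered by inclusion.
\item The weight $w$ is strictly increasing on $\calP(I)$.
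\end{itemize}

\begin{Proposition}\label{3.2}
The filtered spaces $\{S_n(I)\}_n$ and $\{\calP_n(I)\}_n$ are equivalent.
\end{Proposition}

In particular, we recover in our setting the fact from \cite{NS} that $\HH_*(I)$ does not depend on the choice of $v$.

\begin{proof}
Let $\calQ$ be the poset of pairs $(a,b)$ of integer points of $[0,d]$ with $a+b \geq d$. We identify $(a,b)$ with the box $[d-b,a]$, so that the order becomes inclusion of boxes. Put
$$w(a,b)=h(a)+h(b)-h(d).$$
This function is non-decreasing on $\calQ$. Let $\calQ_n$ be the subposet on which it is at most $n$.

Consider the subdivision of $[0,d]$ into unit cubes. Its cells are elements of $\calQ$. Since the $v_i$ are integer valued, the weight of the barycenter of a cell $[d-b,a]$ in Definition \ref{2.3} is $w(a,b)$. Take a cube of the finer subdivision, and let $\sigma$ be the smallest unit cell containing it. Its vertices are barycenters of faces of $\sigma$, and one of them is the barycenter of $\sigma$. So its weight is that of $\sigma$. Consequently, $S_n(I)$ is the union of the unit cells belonging to $\calQ_n$.

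The unit cells contained in a given box of $\calQ_n$ all belong to $\calQ_n$, and they subdivide that box. By Lemma \ref{2.4}(2), the inclusion of the poset of unit cells of $S_n(I)$ into $\calQ_n$ is a homotopy equivalence.

It remains to compare $\calQ_n$ with $\calP_n(I)$. Write $A^{\ast}=I:(I:A)$, so that $A \subset A^{\ast}$ and $I:A^{\ast}=I:A$. Using the last equality twice, we see that $AB \subset I$ implies $A^{\ast}B^{\ast} \subset I$. We therefore have order-preserving maps
\begin{align*}
\varphi &: \calQ \to \calP(I), & \varphi(a,b)&=(F(a)^{\ast}, F(b)^{\ast}), \\
\psi &: \calP(I) \to \calQ, & \psi(A,B)&=(v(A), v(B)), \\
\theta &: \calQ \to \calQ, & \theta(a,b)&=(v(F(a)), v(F(b))).
\end{align*}
The maps $\psi$ and $\theta$ preserve the weight, and $\varphi$ does not increase it. Moreover,
$$\varphi \psi=\mathrm{id} \quad \text{and} \quad \mathrm{id} \leq \theta \geq \psi \varphi.$$
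By Lemma \ref{2.4}(1), $\varphi : \calQ_n \to \calP_n(I)$ is a homotopy equivalence for every $n$.
\end{proof}

\begin{Corollary}\label{3.3}
The number $\nu(I)$ is the cardinality of $\calL(I)$.
\end{Corollary}

\begin{proof}
The number $\nu(I)$ counts, over all $n$, the components of $\calP_n(I)$ which do not meet $\calP_{n-1}(I)$. Since $w$ is strictly increasing, these components are exactly the minimal elements of $\calP(I)$ of weight $n$. The minimal elements are the intervals consisting of one member of $\calL(I)$.
\end{proof}

\begin{Proposition}\label{3.4}
Suppose that $\calL(I)$ is a chain $R=C_0 \supsetneq C_1 \supsetneq \dots \supsetneq C_m=I$, and put $\lambda_j=\ell_R(R/C_j)$. Consider the path with vertices $0, 1, \dots , m$, in which
\begin{itemize}
\item the vertex $j$ has weight $\lambda_j+\lambda_{m-j}-\lambda_m$, and
\item the edge joining $j-1$ and $j$ has weight $\lambda_j+\lambda_{m-j+1}-\lambda_m$.
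\end{itemize}
Then $\{S_n(I)\}_n$ is equivalent to this path filtered by weight. In particular, $\HH_q(I)=0$ for $q \geq 1$, and
\begin{equation}\label{euler}
\ell_R(R/I)=\sum_{n<0} \rank H_0(S_n(I),\ZZ)+\sum_{n \geq 0} \bigl( \rank H_0(S_n(I),\ZZ)-1 \bigr).
\end{equation}
\end{Proposition}

\begin{proof}
The involution of $\calL(I)$ reverses the chain, so $I:C_j=C_{m-j}$. Hence the intervals with at most two members form the face poset of the path, and they have the stated weights. Those which lie in a given interval form a subpath. The equivalence now follows from Lemma \ref{2.4}(2) and Proposition \ref{3.2}.

The number of components of a subgraph of a path is its number of vertices minus its number of edges. So the right hand side of (\ref{euler}) is the sum of the weights of the edges minus the sum of the weights of the vertices. The vertex $m$ has weight $0$, and the weight of the edge joining $j-1$ and $j$ exceeds that of the vertex $j-1$ by $\lambda_j-\lambda_{j-1}$. The total is $\lambda_m$.
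\end{proof}

The formula (\ref{euler}) is a special case of the Euler characteristic formula for lattice homology in \cite{NS}. We will also need the converse of the vanishing statement.

\begin{Proposition}\label{3.5}
If $\HH_q(I)=0$ for all $q \geq 1$, then $\calL(I)$ is a chain.
\end{Proposition}

\begin{proof}
Suppose that $\calL(I)$ is not a chain. Since $\calL(I)$ is itself an interval, we can choose an interval $\xi \in \calP(I)$ which is minimal among the intervals that are not chains. Let $L_{\xi}$ be the poset of proper subintervals of $\xi$. All of them are chains. Applying Lemma \ref{2.4}(2) to the subintervals with at most two members, we find that $L_{\xi}$ is homotopy equivalent to the Hasse diagram of $\xi$. This graph contains two different paths from the least member of $\xi$ to the greatest one. Hence $H_1(L_{\xi},\ZZ) \neq 0$.

Let $n=w(\xi)$. The elements of weight $n$ are pairwise incomparable and maximal in $\calP_n(I)$. So $\calP_n(I)$ arises from $\calP_{n-1}(I)$ by attaching, for each of these elements, a cone over the poset of the elements below it. It follows that $H_1(L_{\xi},\ZZ)$ is a direct summand of the middle term of the exact sequence
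$$H_2(\calP_n(I),\ZZ) \to H_2(\calP_n(I), \calP_{n-1}(I),\ZZ) \to H_1(\calP_{n-1}(I),\ZZ).$$
By Proposition \ref{3.2}, either $\HH_2(I)$ or $\HH_1(I)$ is non-zero.
\end{proof}

\section{Two ideals with the same lattice homology}

In this section, we fix integers $p, c \geq 2$. We assign the degrees $\deg x=c$ and $\deg y=1$, and we let $G_t$ be the ideal generated by the monomials of degree at least $t$. Thus $G_{cp}=\langle x,y^c \rangle^p$. Put $s=cp-1$ and
$$I(p,c)=G_{s+1}+\langle y^{s} \rangle, \qquad J(p,c)=G_{s+1}+\langle x^{p-1}y^{c-1} \rangle.$$
Both of the adjoined monomials have degree $s$.

We will use the description of the integral closure of a monomial ideal by its Newton polygon, together with the fact that $\bar{\langle x^a, y^b \rangle}$ is simple for coprime $a$ and $b$ (see \cite{HS}).

\begin{Lemma}\label{4.1}
We have
$$I(p,c)=\bar{\langle x^p, y^{cp-1} \rangle} \quad \text{and} \quad J(p,c)=\langle x, y^{c-1} \rangle \, \bar{\langle x^{p-1}, y^{c(p-1)+1} \rangle}.$$
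Hence both ideals are complete of order $p$, the first one is simple, and the second one is not.
\end{Lemma}

\begin{proof}
All four ideals are monomial and contain $x^p$. So we only have to compare the monomials $x^iy^j$ with $0 \leq i \leq p-1$.

Such a monomial lies in $\bar{\langle x^p, y^{s} \rangle}$ if and only if $si+pj \geq ps$, that is,
$$p(ci+j-s) \geq i.$$
This holds exactly when $ci+j>s$, or $ci+j=s$ and $i=0$. This proves the first equality.

The product in the second equality is complete by Theorem \ref{2.1}, and its Newton polygon has the vertices $(0,cp)$, $(p-1,c-1)$ and $(p,0)$. For $i \leq p-1$, it contains $x^iy^j$ if and only if
$$(p-1)(ci+j-cp)+i \geq 0.$$
This holds exactly when $ci+j>s$, or $ci+j=s$ and $i=p-1$. This proves the second equality. Finally, $p$ and $cp-1$ are coprime.
\end{proof}

\begin{Lemma}\label{4.2}
Let $z$ be either $y^s$ or $x^{p-1}y^{c-1}$, and put $K=G_{s+1}+\langle z \rangle$. Then $z$ has exactly one monomial divisor $z_t$ of degree $t$ for each $0 \leq t \leq s$, and
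$$\calL(K)=\{ G_{t+1}+\langle z_t \rangle \mid 0 \leq t \leq s \} \cup \{ G_{t+1} \mid 0 \leq t \leq s-c \}.$$
\end{Lemma}

\begin{proof}
The first assertion is obvious for $y^s$. For $x^{p-1}y^{c-1}$, it is division with remainder by $c$.

We compute $K:u$ for a monomial $u$. If $\deg u>s$, then $K:u=R=G_1+\langle z_0 \rangle$. Let $\deg u=s-t$ with $0 \leq t \leq s$. For a monomial $u'$, we have $uu' \in K$ if and only if $\deg u'>t$ or $uu'=z$. Therefore
$$K:u=\begin{cases} G_{t+1}+\langle z_t \rangle & \text{if} \ u=z_{s-t}, \\ G_{t+1} & \text{otherwise.} \end{cases}$$
The second case occurs if and only if there are at least two monomials of degree $s-t$, which means $s-t \geq c$. So the ideals $K:u$ are precisely those listed in the statement. They form a chain, because
$$G_t \supset G_{t+1}+\langle z_t \rangle \supset G_{t+1}.$$

By Lemma \ref{4.1}, $K$ is a complete monomial ideal, so it is defined by monomial valuations. By (\ref{colon}), all members of $\calL(K)$ are monomial ideals. Each $C \in \calL(K)$ equals $K:(K:C)$, and hence it is a finite intersection of ideals $K:u$. Since these form a chain, $C$ is one of them.
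\end{proof}

We can now answer Question \ref{question}.

\begin{Theorem}\label{4.3}
The filtered spaces $\{S_n(I(p,c))\}_n$ and $\{S_n(J(p,c))\}_n$ are equivalent. In particular, the simple ideal $I(p,c)$ and the non-simple ideal $J(p,c)$ have isomorphic lattice homologies and isomorphic graded roots.
\end{Theorem}

\begin{proof}
Put $g_t=\ell_R(R/G_t)$. By Lemma \ref{4.2}, both $\calL(I(p,c))$ and $\calL(J(p,c))$ are chains, and for both of them the set of colengths is
$$\{ g_{t+1}-1 \mid 0 \leq t \leq s \} \cup \{ g_{t+1} \mid 0 \leq t \leq s-c \}.$$
So Proposition \ref{3.4} assigns the same weighted path to the two ideals.
\end{proof}

\section{Simpleness}

In this section, $I=P_1^{\mu_1} \cdots P_r^{\mu_r}$ is an arbitrary $\fkm$-primary complete ideal, and $v$ and $\delta$ are as in Theorem \ref{2.1}. We put
$$d=v(I), \qquad e=\delta(I), \qquad \lambda=\ell_R(R/I).$$
By (\ref{hilb}), we have $\ell_R(R/I^2)=2\lambda+e$.

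The tuple $v$ defines every power of $I$, so that $I^n:A=F(nd-v(A))$. A member of $\calL(I^n)$ is determined by its value vector, and all $\mu_i$ are positive. Hence
\begin{equation}\label{strict}
C \supsetneq C' \ \Rightarrow \ \delta(C)<\delta(C') \qquad \text{for} \ C, C' \in \calL(I^n).
\end{equation}
We begin with a numerical bound and its extremal case.

\begin{Proposition}\label{5.1}
Suppose that $\calL(I^3)$ is a chain. Then
$$\nu(I^3) \leq \ell_R(R/I^2)+1.$$
If equality holds, then there are ideals $I=A_0 \supset A_1 \supset \dots \supset A_e=I^2$ such that
$$\delta(A_j)=e+j \quad \text{and} \quad v(A_j)+v(A_{e-j})=3d \qquad \text{for} \ 0 \leq j \leq e.$$
\end{Proposition}

\begin{proof}
The chain $\calL(I^3)$ contains $I=I^3:I^2$ and $I^2=I^3:I$. At most $\lambda+1$ of its members contain $I$. The involution $C \mapsto I^3:C$ carries these onto the members contained in $I^2$. The remaining members lie strictly between $I^2$ and $I$. Since $\delta(I)=e$ and $\delta(I^2)=2e$, there are at most $e-1$ of them by (\ref{strict}). Thus Corollary \ref{3.3} gives
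$$\nu(I^3) \leq 2(\lambda+1)+(e-1)=\ell_R(R/I^2)+1.$$

Assume that equality holds. Then the members from $I$ down to $I^2$ form a chain $A_0 \supsetneq \dots \supsetneq A_e$ with $\delta(A_j)=e+j$. The involution reverses this chain, so $A_jA_{e-j} \subset I^3$. Hence the vector $v(A_j)+v(A_{e-j})-3d$ has non-negative entries. The sum of these entries with the coefficients $\mu_i$ is
$$(e+j)+(2e-j)-3e=0,$$
so the vector is zero.
\end{proof}

\begin{Theorem}\label{5.2}
The following are equivalent.
\begin{enumerate}
\item $I$ is simple.
\item $\nu(I^3)=\ell_R(R/I^2)+1$, and $\HH_q(I^4)=0$ for all $q \geq 1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We show (1) $\Rightarrow$ (2). In this case $v$ is a single valuation and $d=e$. The ideals $F(t)$ form a chain, so $\HH_q(I^4)=0$ for $q \geq 1$ by Proposition \ref{3.4}.

Let $\Gamma$ be the value semigroup of $v$. The members of $\calL(I^3)$ are the ideals $F(3d-\gamma)$ with $\gamma \in \Gamma$. We count them using Proposition \ref{2.2}. There are $\lambda+d+1$ elements $\gamma \leq 2d$. For these we have $3d-\gamma \in \Gamma$, so they give distinct ideals contained in $I$. Every integer $\gamma>2d$ lies in $\Gamma$, and these give the ideals $F(t)$ with $t<d$. All of the latter contain $I$, and exactly $\lambda$ of them are different from $I$. Therefore
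$$\nu(I^3)=2\lambda+e+1=\ell_R(R/I^2)+1.$$

Next, we show (2) $\Rightarrow$ (1). By Proposition \ref{3.5}, $\calL(I^4)$ is a chain. Since $I^3:A=I^4:IA$ for every non-zero ideal $A$, we have $\calL(I^3) \subset \calL(I^4)$. So $\calL(I^3)$ is a chain as well, and Proposition \ref{5.1} provides ideals $A_0, \dots , A_e$. Put $a_j=v(A_j) \in \ZZ^r$. Because $a_e=a_0+d$, we can extend this sequence to all $j \geq 0$ by the rule
\begin{equation}\label{period}
a_{j+e}=a_j+d.
\end{equation}
Let $t=\delta(P_1)$, so that $0<t \leq e$.

\medskip

\noindent
{\bf Claim}: $a_{j+t}=a_j+v(P_1)$ for all $j \geq 0$.

\begin{proof}
Let $I=KK'$ be any factorization, where the unit ideal is allowed as a factor, and let $0 \leq j \leq e$. By Proposition \ref{5.1},
$$I^4:A_{e-j}K'=F\bigl(4d-a_{e-j}-v(K')\bigr)=F\bigl(a_j+v(K)\bigr).$$
This ideal contains $A_jK$. So it is a member of $\calL(I^4)$ whose value vector is exactly $a_j+v(K)$, and its $\delta$-value is $e+j+\delta(K)$.

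Taking $K=R$ and $K=I$, we obtain for every $0 \leq i \leq 2e$ a member of $\calL(I^4)$ with value vector $a_i$ and $\delta$-value $e+i$. Taking $K=P_1$, we obtain a member with value vector $a_j+v(P_1)$ and $\delta$-value $e+j+t$. As $\calL(I^4)$ is a chain, (\ref{strict}) shows that two members with the same $\delta$-value coincide. This proves the Claim for $0 \leq j \leq e$, and the other cases follow from (\ref{period}).
\end{proof}

\noindent
Computing $a_{te}$ once by (\ref{period}) and once by the Claim, we get
$$t \, v(I)=e \, v(P_1).$$
Since $v$ defines both $I^t$ and $P_1^e$, it follows that $I^t=P_1^e$. By the uniqueness of factorization, $r=1$. Then every value of $\delta$ is divisible by $\mu_1$. But $\delta(A_1)-\delta(A_0)=1$, so $\mu_1=1$. Thus $I=P_1$ is simple.
\end{proof}

\section{Consequences}

Theorem \ref{main} is the combination of Theorems \ref{4.3} and \ref{5.2}. The colength which appears in Theorem \ref{5.2} can itself be read off from lattice homology, and so we have the following.

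\begin{Corollary}\label{6.1}
Let $I$ and $J$ be $\fkm$-primary complete ideals such that
$$\HH_*(I^3) \cong \HH_*(J^3) \quad \text{and} \quad \HH_*(I^4) \cong \HH_*(J^4)$$
as bigraded $\ZZ[U]$-modules. If $I$ is simple, then so is $J$.
\end{Corollary}

\begin{proof}
Since $I$ is simple, $\calL(I^3)$ and $\calL(I^4)$ are chains. By Propositions \ref{3.4} and \ref{3.5}, so are $\calL(J^3)$ and $\calL(J^4)$, and $\HH_q(J^4)=0$ for $q \geq 1$. The formula (\ref{euler}) gives $\ell_R(R/I^n)=\ell_R(R/J^n)$ for $n=3, 4$. By (\ref{hilb}),
$$\ell_R(R/I^2)=\frac{4}{3}\ell_R(R/I^3)-\frac{1}{2}\ell_R(R/I^4),$$
and the same identity holds for $J$. Hence
$$\nu(J^3)=\nu(I^3)=\ell_R(R/I^2)+1=\ell_R(R/J^2)+1,$$
and $J$ is simple by Theorem \ref{5.2}.
\end{proof}

Here is the smallest pair given by Theorem \ref{4.3}.

\begin{Example}\label{6.2}
{\rm
Let $p=c=2$. Then
$$I=\langle x^2, xy^2, y^3 \rangle, \qquad J=\langle x^2, xy, y^4 \rangle=\fkm \, \langle x, y^3 \rangle,$$
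and the chains $\calL(I)$ and $\calL(J)$ are
\begin{align*}
& R \supset \fkm \supset \langle x,y^2 \rangle \supset \fkm^2 \supset I, \\
& R \supset \fkm \supset \langle x,y^2 \rangle \supset \langle x,y^3 \rangle \supset J.
\end{align*}
In both cases the colengths are $0, 1, 2, 3, 5$. The path in Proposition \ref{3.4} has the vertex weights $0, -1, -1, -1, 0$ and the edge weights $1, 0, 0, 1$. Thus $S_n$ is empty for $n \leq -2$, has three contractible components for $n=-1, 0$, and is contractible for $n \geq 1$.
}
\end{Example}

The next two examples concern the conditions in Theorem \ref{5.2}(2). The first shows that the vanishing of higher homology for any fixed number of powers does not even force $I$ to be a power of a simple ideal.

\begin{Example}\label{6.3}
{\rm
Let $I=\fkm \, \bar{\langle x^p, y^{p+1} \rangle}$ with $p \geq 1$, and let $v$ be the monomial valuation with $v(x)=p+1$ and $v(y)=p$. Then $f \in I^n$ if and only if $\ord(f) \geq n(p+1)$ and $v(f) \geq np(p+2)$. Suppose that $n \leq p$ and $\ord(f)<n(p+1)$. Then
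$$v(f) \leq (p+1)\bigl(n(p+1)-1\bigr)=np(p+2)+n-p-1<np(p+2).$$
So $v$ alone defines $I^n$, and $\HH_q(I^n)=0$ for all $q \geq 1$ and $1 \leq n \leq p$.
}
\end{Example}

The second shows that $I^4$ cannot be replaced by $I^3$.

\begin{Example}\label{6.4}
{\rm
Let $I=\fkm \, \bar{\langle x^2, y^3 \rangle}=\langle x^3, x^2y, xy^3, y^4 \rangle$. Here $v(x^iy^j)=(i+j, 3i+2j)$, and we have
$$d=(3,8), \qquad e=11, \qquad \ell_R(R/I)=8, \qquad \ell_R(R/I^2)=27.$$
The value vectors of non-zero ideals are the integer pairs $(a,b)$ with $2a \leq b \leq 3a$. By (\ref{colon}), the members of $\calL(I^3)$ are the ideals $F(9-a, 24-b)$ for such pairs. Their value vectors are exactly the integer pairs $(a,b)$ with
$$\max \{ 2a, 3a-3 \} \leq b \leq \min \{ 3a, 2a+6 \}.$$
These pairs are totally ordered, and their numbers for $a=0, 1, \dots , 9$ are
$$1, \ 2, \ 3, \ 4, \ 4, \ 4, \ 4, \ 3, \ 2, \ 1.$$
Hence $\HH_q(I^3)=0$ for $q \geq 1$ and $\nu(I^3)=28=\ell_R(R/I^2)+1$, although $I$ is not simple.
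}
\end{Example}

We have not classified all pairs of complete ideals with the same lattice homology. Also, Example \ref{6.4} concerns only the particular criterion in Theorem \ref{5.2}, and it does not exclude a finer one. This leaves the following:

\begin{Question}
{\rm
Is there an integer $n \geq 2$ such that $\HH_*(I^n)$ alone determines whether an $\fkm$-primary complete ideal $I$ is simple?
}
\end{Question}

\end{document}
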